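\documentclass[notitlepage]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{\vspace{-2em}A short proof of the phase transition in high-dimensional product graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-2em}
\begin{abstract}
Diskin, Erde, Kang, and Krivelevich proved that supercritical percolation on a Cartesian product of many connected regular graphs of bounded order typically produces one giant component, covering the same fraction of the vertices as in the binomial random graph, and otherwise only components of logarithmic order. We give a short, self-contained proof of this theorem.

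A single change-of-measure identity takes the place of the branching process couplings, tree counting, projections, and Chernoff and Azuma--Hoeffding bounds of earlier proofs. The argument works for every constant expected degree $c>1$, and gives an explicit bound on the second-largest component.
\end{abstract}

\section{Introduction}
\subsection{Background and motivation}
Erd\H{o}s and R\'enyi \cite{ER60} showed in 1960 that the components of a random graph on $n$ vertices change abruptly as its expected degree $c$ passes $1$. For constant $c<1$, they typically all have order $O(\log n)$. For constant $c>1$ there is typically exactly one exception, a \emph{giant} component of order $(1+o(1))yn$, where $y=y(c)$ is the only root in $(0,1)$ of
\begin{align}\label{eq:y}
y=1-e^{-cy}.
\end{align}

One can look for this behaviour in any $d$-regular host graph $G$, by keeping each edge independently with probability $p=\frac{c}{d}$ to form the \emph{percolated} subgraph $G_p$. For the hypercube it was established by Ajtai, Koml\'os, and Szemer\'edi \cite{AKS82} and by Bollob\'as, Kohayakawa, and \L{}uczak \cite{BKL92}.

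The hypercube is a product of single edges. In general, the \emph{Cartesian product} $G=\square_{i=1}^tG^{(i)}$ of the \emph{base graphs} $G^{(1)},\ldots,G^{(t)}$ has vertex set $\prod_{i=1}^tV(G^{(i)})$, and $u,v$ are adjacent when they differ in exactly one coordinate $i$ and $u_iv_i\in E(G^{(i)})$. Lichev \cite{L22} located the threshold for a component of linear order in a wide class of such products. Diskin, Erde, Kang, and Krivelevich \cite{DEKK22} then obtained the full Erd\H{o}s--R\'enyi picture when the base graphs are connected, regular and of bounded order. Our aim is to give a simpler proof of their theorem.

\subsection{Main results}
We prove the theorem in the following form.
\begin{theorem}\label{th:super}
Let $C\ge 2$, $c>1$ and $\alpha>\frac{1}{c-1-\log c}$ be constants. Let $G^{(1)},\ldots,G^{(t)}$ be connected regular graphs, each with at least $2$ and at most $C$ vertices. Write $n$ for the order and $d$ for the degree of $G=\square_{i=1}^tG^{(i)}$, and let $p=\frac{c}{d}$. Then \textbf{whp}\footnote{With high probability, meaning with probability $1-o(1)$ as $t\to\infty$.} $G_p$ has a component of order $(1+o(1))yn$, with $y$ as in \eqref{eq:y}, and each of its other components has at most $\alpha\log n$ vertices.
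\end{theorem}
Taking $c=1+\epsilon$ gives \cite[Theorem 1]{DEKK22}. Here $\epsilon$ need not be small, and $\alpha$ does not depend on $C$.

The subcritical counterpart is well known (see \cite[Theorem 2]{DEKK22}, where the constant is $9$). We include it because it follows from the same identity in a few lines.
\begin{theorem}\label{th:sub}
Fix $\epsilon\in(0,1)$. If $G$ has $n$ vertices and maximum degree $d$, and $p=\frac{1-\epsilon}{d}$, then the probability that $G_p$ has a component with more than $\frac{3\log n}{\epsilon^2}$ vertices tends to zero as $n\to\infty$.
\end{theorem}

\subsection{Comparison with previous results}
The proof in \cite{DEKK22} grows components of polynomial order in $d$ by induction, using a projection lemma, and finishes with a three-round exposure. The same authors later found Harper-type isoperimetric inequalities for product graphs \cite{DEKK24}. With these, the theorem also follows from a general expansion criterion of Diskin and Krivelevich \cite{DK24}, whose proof uses forest counting, a matching lemma, and the Chernoff and Azuma--Hoeffding bounds.

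The simplest earlier argument that we know is Krivelevich's \cite{K23}, also presented in the 2026 lecture notes \cite[Lecture 9]{K26}. It is written for the hypercube, but its geometric inputs have analogues for products in \cite{DEKK22,DEKK24}. Apart from merging the large components, it has five steps, each with its own tool:
\begin{enumerate}
\item a gap in the component orders, by counting trees via Cayley's formula;
\item the value of $y$, by coupling with a Galton--Watson process;
\item concentration, by the edge-exposure martingale;
\item the presence of a large component near every vertex, by percolating in disjoint subcubes;
\item the absence of new large components after sprinkling, by applying the subcritical theorem to an auxiliary graph of small components.
\end{enumerate}
In our proof, the first four come from substituting different values into one identity (Lemma \ref{l:identity}), which says only that probabilities in a second percolation sum to one. The fifth is replaced by the observation that two given trees of logarithmic order are unlikely to contain a sprinkled edge. The only probabilistic inequalities we use are Markov's inequality and the union bound, and the proof quotes no outside result.

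Several ingredients are borrowed. Merging well-spread large components along short sprinkled paths, with a union bound over partitions (Lemma \ref{l:merge}), is the method of \cite{AKS82}, and deriving a gap from the sparsity of small sets goes back to \cite{BKL92}. Lemma \ref{l:sparse} is a slightly weaker form of \cite[Theorem 1]{DEKK24}. Lemma \ref{l:paths} uses canonical paths, in the sense of Jerrum and Sinclair \cite{JS89}, where \cite{DEKK22} quotes an isoperimetric theorem of Chung and Tetali \cite{CT98}. Exploring from many vertices of a ball at once appears in \cite{DK24}.

The identity itself is an instance of Wald's likelihood ratio identity \cite{W44}. Its closest relative in random graphs, as far as we know, is R\'ath's formula for $G(n,p)$ \cite{R18}, which changes the number of vertices and relies on the symmetry of the complete graph. Finally, conditioning on the denser graph of a sprinkling coupling is a familiar device in percolation; see \cite[Section 2]{DERST26} for a recent example. Our contribution is to show that these last two devices suffice for all five steps above.

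\subsection{Structure of the paper}
Section \ref{s:prelim} fixes notation, describes the exploration, and proves two deterministic lemmas on product graphs. Theorem \ref{th:super} is proved in Section \ref{s:super} and Theorem \ref{th:sub} in Section \ref{s:sub}. Section \ref{s:discussion} contains closing remarks.

\section{Preliminaries}\label{s:prelim}
\subsection{Notation and terminology}
Unless we say otherwise, $G,C,c,\alpha,n,d$ and $y$ are as in Theorem \ref{th:super}, and $t$ is sufficiently large. We may take $C$ to be an integer. Logarithms without a subscript are natural. We write $V=V(G)$, and $e(U)$ for the number of edges of $G$ inside $U\subseteq V$. Distances are always measured in $G$, and $B(v,r)$ is the set of vertices within distance $r$ of $v$.

Since $2^t\le n\le C^t$ and $t\le d\le Ct$, both $d$ and $\log n$ are $\Theta(t)$. We have $|B(v,r)|\le(d+1)^r$, and also $|B(v,2)|\ge\binom t2$, as one can take a step in any two coordinates. The base graphs are connected, so vertices differing in only one coordinate are within distance $C-1$.

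\subsection{The exploration algorithm}\label{s:explore}
For $S\subseteq V$, let $R_S$ be the set of vertices in the components of $G_p$ that meet $S$, and write $R_v=R_{\{v\}}$. To find $R_S$, fix an order on $E(G)$ and start with $R=S$. While some edge with exactly one endpoint in $R$ has not been queried, query whether the first such edge lies in $G_p$. If it does, add its other endpoint to $R$.

The algorithm ends with $R=R_S$, after exactly $|R_S|-|S|$ positive answers. Let $N_S$ be the number of negative answers. Every edge leaving $R_S$ received a negative answer, and every queried edge meets $R_S$. As $G$ is $d$-regular,
\begin{align}\label{eq:N}
d|R_S|-2e(R_S)\le N_S\le d|R_S|.
\end{align}

\subsection{Preliminary lemmas}
The first lemma shows that the two bounds in \eqref{eq:N} are close when $\log|R_S|=o(d)$.
\begin{lemma}\label{l:sparse}
Every non-empty $U\subseteq V$ satisfies $e(U)\le C|U|\log_2|U|$.
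\end{lemma}
\begin{proof}
We use induction on $|U|$, the case $|U|=1$ being trivial. Choose a coordinate that is not constant on $U$. Let $U_1\subseteq U$ be the set on which it takes a least frequent value among those that occur, and let $U_2=U\setminus U_1$. Then $1\le|U_1|\le|U|/2$. An edge from $U_1$ to $U_2$ changes the chosen coordinate, so there are at most $C|U_1|$ such edges. Hence
\[
e(U)\le C|U_1|(\log_2|U|-1)+C|U_2|\log_2|U|+C|U_1|=C|U|\log_2|U|.\qedhere
\]
\end{proof}

The second lemma supplies the paths along which we will sprinkle.
\begin{lemma}\label{l:paths}
Let $A,B\subseteq V$ be disjoint, with $1\le|A|\le|B|$, and suppose that every vertex is within distance $2$ of $A\cup B$. Then $G$ contains at least $|A|/d^{C+9}$ vertex-disjoint paths from $A$ to $B$, each of length at most $C+3$.
\end{lemma}
\begin{proof}
Take a maximal family of vertex-disjoint paths of this kind, and let $m$ be its size. Let $X$ be the set of vertices within distance $C+5$ of these paths, so that $|X|\le m(C+4)(d+1)^{C+5}$.

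Given $(a,b)\in A\times B$, consider the vertices
\[
h_i=(b_1,\ldots,b_i,a_{i+1},\ldots,a_t),\qquad 0\le i\le t.
\]
Choose $w_i\in A\cup B$ within distance $2$ of $h_i$, with $w_0=a$ and $w_t=b$. For some $1\le i\le t$ we have $w_{i-1}\in A$ and $w_i\in B$. These two vertices are joined by a path of length at most $2+(C-1)+2=C+3$, which meets our family by maximality. Thus $h_i\in X$.

On the other hand, for each $i$ and each vertex $h$, exactly $n$ pairs $(a,b)\in V\times V$ have $h_i=h$. Hence $|A||B|\le tn|X|$. Since $n\le|A\cup B|(d+1)^2\le2|B|(d+1)^2$, we obtain
\[
|A|\le 2t(C+4)(d+1)^{C+7}m\le d^{C+9}m.\qedhere
\]
\end{proof}

\section{Supercritical regime}\label{s:super}
Set
\[
k=\lfloor\alpha\log n\rfloor\qquad\text{and}\qquad K=2^{\sqrt d}.
\]
Thus $k=\Theta(d)$, while $K$ grows faster than every power of $d$. A component is \emph{big} if it has more than $k$ vertices, and \emph{small} otherwise. We must show that \textbf{whp} the big components cover $(1+o(1))yn$ vertices and that there is only one of them.

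The plan is as follows. In Section \ref{s:identity} we prove an identity with a free parameter $x$. Taking $x$ on either side of $1-y$ counts the vertices in big components (Section \ref{s:count}). Taking $x=\frac1c$ shows that big components have more than $K$ vertices and come close to every vertex (Section \ref{s:dense}). One round of sprinkling then gives uniqueness (Section \ref{s:proof}).

\subsection{A change of measure}\label{s:identity}
\begin{lemma}\label{l:identity}
Let $G$ be any finite graph, let $0<p<1$ and $0<x<\frac1p$, and put $\lambda=\frac{1-px}{1-p}$. Then for every $S\subseteq V(G)$, the exploration of $G_p$ from $S$ satisfies
\[
\EE\left[x^{|R_S|}\lambda^{N_S}\right]=x^{|S|}.
\]
\end{lemma}
\begin{proof}
Call the full sequence of answers received by the algorithm a \emph{run}. The set of possible runs is finite and does not depend on $p$. No edge is queried twice, so a run with $a$ positive and $b$ negative answers has probability $p^a(1-p)^b$. Therefore
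\[
\EE\left[x^{|R_S|-|S|}\lambda^{N_S}\right]=\sum_{\text{runs}}p^a(1-p)^bx^a\lambda^b=\sum_{\text{runs}}(px)^a(1-px)^b=1,
\]
because the last sum is the total probability of all runs on $G_{px}$.
\end{proof}

Return to the product graph $G$, let $p=\frac{c+o(1)}{d}$, and fix a constant $x\in(0,1)$. Then $\lambda>1$ and $\lambda^d\to e^{c(1-x)}$. By \eqref{eq:N} we always have $N_S\le d|R_S|$, and by Lemma \ref{l:sparse} we also have $N_S\ge(d-2C\sqrt d)|R_S|$ whenever $|R_S|\le K$. So Lemma \ref{l:identity} gives
\begin{align}\label{eq:main}
\EE\left[\rho^{|R_S|}\,\mathbf 1_{\{|R_S|\le K\}}\right]\le x^{|S|}\le\EE\left[\sigma^{|R_S|}\right],
\end{align}
where $\rho=x\lambda^{d-2C\sqrt d}$ and $\sigma=x\lambda^d$. These two numbers do not depend on $S$, and both tend to
\[
f(x)=xe^{c(1-x)}.
\]
The function $\log f$ is strictly concave, and it vanishes at $1$ and, by \eqref{eq:y}, at $1-y$. Hence $f<1$ on $(0,1-y)$ and $f>1$ on $(1-y,1)$.

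\subsection{Vertices in big components}\label{s:count}
We first apply \eqref{eq:main} to sets of one and two vertices.
\begin{lemma}\label{l:count}
Let $p=\frac cd$. Then \textbf{whp} the big components of $G_p$ cover $(1+o(1))yn$ vertices.
\end{lemma}
\begin{proof}
Put $z=1-y$, and let $Z$ be the number of vertices in small components.

Fix $x\in(0,z)$, so that $\sigma\to f(x)<1$. For every vertex $v$, the second inequality in \eqref{eq:main} gives
\[
x\le\PP\left[|R_v|\le k\right]+\sigma^k=\PP\left[|R_v|\le k\right]+o(1).
\]
As $x$ can be arbitrarily close to $z$, we get $\EE[Z]\ge(z-o(1))n$.

Now fix $x\in(z,1)$, so that $\rho\to f(x)>1$. If distinct vertices $u,v$ both lie in small components, then $|R_{\{u,v\}}|\le2k\le K$. By the first inequality in \eqref{eq:main}, this has probability at most $x^2$. Thus $\EE[Z^2]\le n+x^2n^2$, and letting $x$ approach $z$ gives $\EE[Z^2]\le(z^2+o(1))n^2$.

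Together these bounds yield
\[
\EE\left[(Z-zn)^2\right]=\EE[Z^2]-2zn\,\EE[Z]+z^2n^2=o(n^2),
\]
so by Markov's inequality \textbf{whp} $Z=zn+o(n)$.
\end{proof}

\subsection{Big components are very big and everywhere-dense}\label{s:dense}
Next we apply \eqref{eq:main} to single vertices and to balls, at the point where $f$ is largest.
\begin{lemma}\label{l:dense}
Let $p=\frac{c+o(1)}{d}$. Then \textbf{whp} every big component of $G_p$ has more than $K$ vertices, and every vertex of $G$ is within distance $2$ of a big component.
\end{lemma}
\begin{proof}
Take $x=\frac1c$, so that $\log\rho\to c-1-\log c>\frac1\alpha$. For every $S\subseteq V$, \eqref{eq:main} gives
\[
\PP\left[k<|R_S|\le K\right]\le\rho^{-k}=o(1/n).
\]
Hence \textbf{whp} none of the at most $2n$ sets $S$ of the form $\{v\}$ or $B(v,2)$ has $k<|R_S|\le K$. For $S=\{v\}$ this is the first claim. For $S=B(v,2)$ we have $|R_S|\ge|S|\ge\binom t2>k$, and therefore
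\[
|R_S|>K>k(d+1)^2\ge k|S|.
\]
So one of the at most $|S|$ components meeting $S$ is big.
\end{proof}

\subsection{Proof of Theorem \ref{th:super}}\label{s:proof}
Let $p=\frac cd$ and $p_2=d^{-3}$, and define $p_1$ by $(1-p_1)(1-p_2)=1-p$. Then $0\le p-p_1\le p_2$, so $p_1=\frac{c+o(1)}{d}$. We realise $G_p$ as the union of independent graphs $G_{p_1}$ and $G_{p_2}$. Let $W$ be the set of vertices in big components of $G_{p_1}$, and let $\mathcal F$ be the event that $W$ meets more than one component of $G_p$.

\begin{lemma}\label{l:merge}
$\PP[\mathcal F]=o(1)$.
\end{lemma}
\begin{proof}
Condition on any outcome of $G_{p_1}$ that satisfies the conclusion of Lemma \ref{l:dense}. If $\mathcal F$ occurs, then $W$ splits into sets $A$ and $B$ with $1\le|A|\le|B|$, each a union of big components of $G_{p_1}$, such that $G_{p_2}$ has no path from $A$ to $B$.

There are at most $n^\ell$ splits in which $A$ consists of $\ell$ components. For each of them $|A|\ge\ell K$, so Lemma \ref{l:paths} provides at least $\ell K/d^{C+9}$ disjoint paths from $A$ to $B$. These lie in $G_{p_2}$ independently, each with probability at least $p_2^{C+3}=d^{-3C-9}$. The conditional probability of $\mathcal F$ is therefore at most
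\[
\sum_{\ell\ge1}n^\ell\exp\left(-\frac{\ell K}{d^{4C+18}}\right)=o(1),
\]
since $\log n=O(d)$ and $K$ grows faster than every power of $d$.
\end{proof}

To finish, we expose the graphs in the opposite order.
\begin{proof}[Proof of Theorem \ref{th:super}]
Condition on any outcome of $G_p$ with at least two big components. Choose two of them, and in each choose a tree with exactly $k$ edges. Given $G_p$, each of its edges is missing from $G_{p_1}$ with probability $\frac{p-p_1}{p}\le d^{-2}$. So with conditional probability at least $1-2kd^{-2}\ge\frac12$, both trees are contained in $G_{p_1}$. In that case both trees lie in $W$, as they have $k+1$ vertices each, and so $\mathcal F$ occurs. By Lemma \ref{l:merge},
\[
\PP\left[G_p\text{ has at least two big components}\right]\le2\,\PP[\mathcal F]=o(1).
\]
Combining this with Lemma \ref{l:count}, \textbf{whp} $G_p$ has exactly one big component, and its order is $(1+o(1))yn$. Every other component has at most $k\le\alpha\log n$ vertices.
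\end{proof}

\section{Subcritical regime}\label{s:sub}
Here we use Lemma \ref{l:identity} with $x>1$.
\begin{proof}[Proof of Theorem \ref{th:sub}]
The case $d=1$ is trivial, so let $d\ge2$. Take $x=\frac{1}{1-\epsilon}$. Then $px=\frac1d<1$ and $\lambda=\left(1+\frac{\epsilon}{d-1}\right)^{-1}$, so $\lambda<1$ and $\lambda^{d-1}\ge e^{-\epsilon}$.

Explore from a vertex $v$ and write $r=|R_v|$. At most $dr$ edges are queried and $r-1$ answers are positive, so $N_{\{v\}}\le(d-1)r+1\le(d-1)(r+1)$. Since $xe^{-\epsilon}\ge e^{\epsilon^2/2}$, Lemma \ref{l:identity} gives
\[
x\ge\EE\left[x^re^{-\epsilon(r+1)}\right]\ge e^{-\epsilon}\,\EE\left[e^{\epsilon^2r/2}\right].
\]
By Markov's inequality, $r>\frac{3\log n}{\epsilon^2}$ has probability at most $xe^\epsilon n^{-3/2}$. A union bound over $v$ completes the proof.
\end{proof}

\section{Discussion and possible future research directions}\label{s:discussion}
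The two values of $x$ that matter in Section \ref{s:super} have a natural meaning. Lemma \ref{l:identity} compares $G_p$ with $G_{px}$. For $x=\frac1c$ the second percolation has expected degree $1$, and the comparison gives the rate $c-1-\log c$ in the bound on the small components. For $x=1-y$ it has the classical dual expected degree $c(1-y)$, and the comparison gives the order of the giant.

Each hypothesis on the base graphs has a limited role. Regularity gives \eqref{eq:N}. Connectivity is needed in Lemma \ref{l:paths}, and elsewhere only to ensure that the base graphs have positive degree. Section \ref{s:super} uses the product structure only through Lemmas \ref{l:sparse} and \ref{l:paths} and the estimates $\log n=\Theta(d)$ and $|B(v,2)|=\Omega(d^2)$.

We applied the identity only with constant $x$. In $G(n,p)$, R\'ath \cite{R18} derives from his formula a central limit theorem for the order of the giant, which suggests the following question about the method.
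\begin{question}
Can Lemma \ref{l:identity}, with $x$ depending on $t$, give a comparably short treatment of the fluctuations of the giant component, or of the regime $c=1+o(1)$, in high-dimensional product graphs?
\end{question}

\end{document}
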